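\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage[totalwidth=14cm,totalheight=21cm,hmarginratio=1:1]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\dev}{\mathsf{dev}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\tT}{\widetilde{\mathcal{T}}}
\newcommand{\tS}{\widetilde{\Sigma}}
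\newcommand{\sP}{\mathcal{P}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\tri}{\mathsf{T}}
\newcommand{\ed}{\varepsilon}

\title{A Short Proof of the Projective Rigidity of Circle Packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of a theorem of Bonsante and Wolf: on a closed
surface of genus $g\geq 2$, the complex projective structures equipped with a
circle packing of given nerve form a manifold of dimension $6g-6$, on which the
holonomy map is an immersion. Both statements follow from one count of the
zeros of vector fields tangent to the circles.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The theorem of Koebe, Andreev and Thurston \cite{Koebe,Andreev,Thurston} turns
a triangulation into a geometric object. Let $\Sigma$ be a closed oriented
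surface of genus $g\geq 2$, and let $\sT$ be a triangulation of $\Sigma$ which
is \emph{quasi-simplicial}, meaning that its lift to the universal cover has
no loops or multiple edges. Then exactly one marked hyperbolic structure on
$\Sigma$ carries a circle packing whose pattern of tangencies, or \emph{nerve},
is $\sT$.

Round disks make sense on any surface with a complex projective structure, and
in this larger class the packing can move. Kojima, Mizushima and Tan
\cite{KMT} introduced the moduli space $\sP_\sT$ of marked projective
structures on $\Sigma$ equipped with a circle packing of nerve $\sT$. They
asked what this space looks like, and whether a packing is rigid once the
projective structure is fixed. Bonsante and Wolf answered the local form of
both questions.

\begin{thm}[{\cite[Theorem 1.1]{BW}}]\label{thm:main}
For every quasi-simplicial triangulation $\sT$ of a closed oriented surface of
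genus $g\geq 2$:
\begin{enumerate}[(i)]
\item the space $\sP_\sT$ is a manifold of dimension $6g-6$;
\item the map $\Hol:\sP_\sT\to\mathcal X$ to the $\PSL(2,\CC)$-character
variety, which records the holonomy of the projective structure, is a smooth
immersion.
\end{enumerate}
\end{thm}

This paper gives a short proof of that theorem. The manifold structure we
obtain is real analytic, and it is compatible with the one in \cite{BW}
(Remark~\ref{rk:natural}). Statement (ii) implies that the packings with nerve
$\sT$ on a given projective surface are isolated. Global uniqueness is a
separate question, which we do not address.

\subsection{Discussion of the literature}
Kojima, Mizushima and Tan described $\sP_\sT$ by one real cross ratio for each
edge, subject to one matrix equation for each vertex. They showed that it is a
manifold near the hyperbolic packing, and everywhere when $\sT$ has a single
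vertex.

The proof in \cite{BW} works instead with equivariant maps into de Sitter
space. It converts the kernel of the linearized tangency equations into a space
of twisted cocycles, identifies the complexification of that space, and computes
its dimension from a vanishing theorem. The vanishing theorem adapts Pak's proof
\cite{Pak} of the infinitesimal rigidity of convex polytopes, which has an
antecedent in \cite{Schramm}.

Lam \cite{Lam} then showed, by comparing two symplectic forms, that
infinitesimal rigidity implies smoothness for all Delaunay circle patterns.
Schlenker \cite{Schlenker} extended Theorem~\ref{thm:main} to those patterns.
He applies Pak's argument to ideal polyhedral surfaces in hyperbolic ends,
obtains the dimension for prescribed edge lengths from a pair of adjoint
operators, and then passes from lengths to angles. Recently Li and Xiang
\cite{LX} have proposed a proof of the conjecture of Kojima, Mizushima and Tan
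that $\sP_\sT$ projects homeomorphically onto Teichm\"uller space. Their paper
uses Theorem~\ref{thm:main} as an input.

\subsection{Discussion of methods}
Think of the circles as gears. Each one turns according to a projective vector
field tangent to it, and neighbors roll on each other without slipping. Three
mutually tangent gears jam, so every interstice next to a moving gear has a
point on its boundary where a moving gear has speed zero. A nonzero projective
vector field has at most two zeros. By Euler's formula, however, any $m\geq1$
circles touch more than $2m$ interstices. Hence no gear moves.

The no-slip equations turn out to be the transpose of the linearized vertex
equations of \cite{KMT}, so (i) follows from the implicit function theorem. A
deformation with stationary holonomy gives another solution of the no-slip
equations, namely the normal velocity of the circles rotated by a right angle.
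This yields (ii).

Several ingredients are borrowed. The coordinates of Section~\ref{sec:nerve}
are those of \cite{KMT}. Theorem~\ref{thm:vanishing} is a real form of
\cite[Theorem 5.1]{BW}, and deriving both (i) and (ii) from it is the plan of
that paper. Obtaining full rank from rigidity by an adjoint occurs in
\cite{BW,Schlenker}; see also \cite[Section 6]{Lam}. Playing a local bound
against Euler's formula is Pak's scheme, and Lemma~\ref{lm:count} is the last
step of \cite[Proposition 5.7]{BW}. All that we use of these is proved below.

The proof is shorter for two reasons. First, we transpose the vertex equations
themselves. The holonomy is not among their unknowns, and we need no
cohomology, complexification, symplectic form or three-dimensional geometry.
Second, we count zeros on half-open arcs instead of inversions of a partial
orientation. A zero at a point of tangency is then like any other zero, and
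there are no fractional weights, genericity assumptions or lists of cases at
vertices and faces.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:nerve} derives
the equations of $\sP_\sT$. Section~\ref{sec:vanishing} contains the count of
zeros. Parts (i) and (ii) of Theorem~\ref{thm:main} are deduced in
Sections~\ref{sec:manifold} and~\ref{sec:rigidity}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Projective geometry and projective vector fields}
Round disks in $\CP^1$ will be closed. Two of them are \emph{tangent} if they
meet in exactly one point. The complement of three mutually tangent disks has
two components, whose closures we call \emph{interstices}. Our model is
\[
\sD_0=\{\Ima z\geq 0\}\cup\{\infty\},\quad
\sD_1=\{\Ima z\leq -1\}\cup\{\infty\},\quad
\sD_2=\{|z+\tfrac i2|\leq\tfrac12\},
\]
with the interstice $\tri$ on the side $\Rea z\leq0$; see Figure~\ref{fig}.
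The disks $\sD_0,\sD_1,\sD_2$ surround $\tri$ counterclockwise. Any interstice,
with its disks numbered counterclockwise, is carried to this model by a unique
element of $\PSL(2,\CC)$: send the point common to the first two disks to
$\infty$, and then apply a similarity.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.25]
\fill[gray!25] (-3,0) rectangle (0,-1);
\fill[gray!25] (1.6,0) rectangle (4.6,-1);
\filldraw[fill=white] (0,-.5) circle (.5);
\filldraw[fill=white] (1.6,-.5) circle (.5);
\draw (-3,0)--(4.6,0) (-3,-1)--(4.6,-1);
\fill (0,0) circle (1pt) node[above]{$0$};
\fill (1.6,0) circle (1pt) node[above]{$t$};
\node at (-1.7,.3) {$\sD_0$};
\node at (-1.7,-1.3) {$\sD_1$};
\node at (0,-.5) {$\sD_2$};
\node at (-1.7,-.5) {$\tri$};
\node at (3.3,-.5) {$B_t(\tri)$};
\end{tikzpicture}
\caption{Two disks and two interstices meeting at $\infty$.}\label{fig}
\end{figure}

For $t\in\R$ set
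\[
U(z)=\frac1z-i,\qquad B_t(z)=t-i-z,\qquad M_t(z)=B_tU(z)=t-\frac1z .
\]
The map $U$ has order three, preserves $\tri$, and sends
$\sD_0\to\sD_1\to\sD_2\to\sD_0$. The projective maps preserving both $\sD_0$
and $\sD_1$ are the real translations, so those exchanging them are the
involutions $B_t$. The map $M_t$ lies in $\PSL(2,\R)$.

We identify $A=\left(\begin{smallmatrix}a&b\\ d&-a\end{smallmatrix}\right)\in
\fsl(2,\CC)$ with the vector field $(b+2az-dz^2)\,\partial_z$ on $\CP^1$, so
that $\Ad$ acts by pushing forward. A nonzero field has at most two zeros. Let
$\kappa(A,A')=\operatorname{tr}(AA')$, and let $N=\partial_z$, whose only zero
is $\infty$. Since $\kappa(A,N)=d$, we have $\kappa(A,N)=0$ exactly when $A$
vanishes at $\infty$. Also
\begin{equation}\label{eq:derivative}
\frac{dB_t}{dt}B_t^{-1}=\frac{dM_t}{dt}M_t^{-1}=N,\qquad \Ad(B_t)N=-N .
\end{equation}

The fields tangent to $\partial\sD_0$ form $\fsl(2,\R)$. Consequently, if $\fh$
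is the space of fields tangent to any given circle, then
$\fsl(2,\CC)=\fh\oplus i\fh$, and $\kappa$ is real and nondegenerate on $\fh$.
For $a,b,d$ real, the imaginary part of $b+2az-dz^2$ at $z=x-i$ is $2(dx-a)$.
So the fields tangent to both $\partial\sD_0$ and $\partial\sD_1$ are the real
multiples of $N$.

\subsection{Triangulations}
Let $v$ and $e$ be the numbers of vertices and edges of $\sT$. Euler's formula
gives $e-3v=6g-6$. Let $\tT$ be the lift of $\sT$ to the universal cover $\tS$.

An oriented edge $\ed$ of $\tT$ runs from $\ed_-$ to $\ed_+$ and has the face
$\tau(\ed)$ on its left. We write $\ed^*$ for its reverse, and $\ed'$ for the
next edge in the counterclockwise boundary of $\tau(\ed)$. When a vertex
$\alpha$ is under discussion, $\ed_1,\dots,\ed_n$ are the edges leaving it in
clockwise order, with indices modulo $n$. Thus $\ed_{j+1}=(\ed_j^*)'$.

\section{Circle packings with a fixed nerve}\label{sec:nerve}

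A projective structure on $\Sigma$ is given by an orientation-preserving local
homeomorphism $\dev:\tS\to\CP^1$, equivariant under a holonomy representation
$\rho:\pi_1(\Sigma)\to\PSL(2,\CC)$. The pair $(\dev,\rho)$ is defined up to the
action of $\PSL(2,\CC)$.

Joining the midpoints of the edges in each face cuts $\tS$ into closed cells:
one cell $D_\alpha$ around each vertex $\alpha$, and one triangle $T_\tau$ in
each face $\tau$. Read on the universal cover, and after an isotopy, the usual
definition of a packing \cite{KMT,BW} is as follows.

\begin{defn}
A \emph{circle packing with nerve $\sT$} is a projective structure for which
$\dev$ maps each $D_\alpha$ homeomorphically onto a round disk $\Delta_\alpha$,
and each $T_\tau$ homeomorphically onto an interstice between the three disks
of the vertices of $\tau$. The space $\sP_\sT$ consists of these packings,
modulo projective isomorphisms of $\tS$ that commute with $\pi_1(\Sigma)$ and
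preserve each cell.
\end{defn}

Fix a packing. For each oriented edge $\ed$, let $F_\ed\in\PSL(2,\CC)$ be the
map carrying $\tri,\sD_0,\sD_1$ to
$\dev(T_{\tau(\ed)}),\Delta_{\ed_-},\Delta_{\ed_+}$. Since
$F_\ed^{-1}F_{\ed^*}$ exchanges $\sD_0$ and $\sD_1$, there is a real number
$c(\ed)$ such that
\begin{equation}\label{eq:frames}
F_{\ed^*}=F_\ed B_{c(\ed)},\qquad F_{\ed'}=F_\ed U,\qquad
F_{\gamma\ed}=\rho(\gamma)F_\ed\quad(\gamma\in\pi_1(\Sigma)).
\end{equation}
The number $c(\ed)$ is independent of the choice of $\dev$ and invariant under
$\pi_1(\Sigma)$, and $c(\ed^*)=c(\ed)$ because $B_t^2=1$. So $c$ is a function
on the edges of $\sT$, that is, a point of $\R^e$. It is the \emph{cross ratio
parameter} of the packing. Around a vertex $\alpha$, \eqref{eq:frames} gives
\begin{equation}\label{eq:turn}
F_{\ed_{j+1}}=F_{\ed_j}M_{c(\ed_j)} .
\end{equation}

Now let $c\in\R^e$ be arbitrary, and put
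\[
\Phi_\alpha(c)=M_{c(\ed_1)}\cdots M_{c(\ed_n)}.
\]
Choosing one lift of each vertex of $\sT$, and a first edge at that lift, we
obtain a real analytic map $\Phi:\R^e\to\PSL(2,\R)^v$.

Let $I=[-\infty,0]$ be the side of $\tri$ on $\partial\sD_0$. Its image
$M_t(I)=[t,+\infty]$ follows it clockwise on $\partial\sD_0$. Hence the arcs
\[
I_j=M_{c(\ed_1)}\cdots M_{c(\ed_{j-1})}(I),\qquad j=1,\dots,n,
\]
join up to a path which moves monotonically around $\partial\sD_0$. If
$\Phi_\alpha(c)=1$ this path is closed. Let $\sC$ be the set of
$c\in\Phi^{-1}(1)$ for which, at every vertex, it makes exactly one turn. The
path depends continuously on $c$, so $\sC$ is open in $\Phi^{-1}(1)$.

\begin{prop}[\cite{KMT}]\label{pr:coordinates}
The cross ratio parameter is a bijection from $\sP_\sT$ to $\sC$.
\end{prop}

\begin{proof}
For a packing, \eqref{eq:turn} shows that $\Phi_\alpha(c)=1$ and that
$F_{\ed_1}(I_j)=F_{\ed_j}(I)$. These arcs are the developed sides of
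$D_\alpha$, so they go once around $\partial\Delta_\alpha$. Thus $c\in\sC$.

Conversely, let $c\in\sC$. For each face $\tau$ of $\tT$ take a copy of $\tri$,
with a coordinate $z_\ed$ onto $\tri$ for each $\ed$ such that
$\tau(\ed)=\tau$. For each vertex take a copy of $\sD_0$, with a coordinate
$z_{\ed_j}$ onto $\sD_0$ for each edge leaving it. We require, respectively,
\[
z_\ed=U\circ z_{\ed'}\qquad\text{and}\qquad
z_{\ed_j}=M_{c(\ed_j)}\circ z_{\ed_{j+1}},
\]
which is possible because $U^3=1$ and $\Phi(c)=1$. For each $\ed$, glue the
pieces of $\ed_-$ and $\tau(\ed)$ along $I$, using $z_\ed$ on both. As
$c\in\sC$, the glued arcs tile the boundary of each disk in the order
prescribed by $\tT$. The result is therefore equivariantly homeomorphic to
$\tS$ with its cells $D_\alpha$ and $T_\tau$.

The coordinate $z_\ed$ is a chart across the interior of the glued arc, since
$\sD_0$ and $\tri$ lie on opposite sides of $I$. At the midpoint of $\ed$ four
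pieces meet. Extend $z_\ed$ to the other two as $B_{c(\ed)}\circ z_{\ed^*}$.
This extension is continuous across the two remaining arcs, because $B_tU=M_t$
and $B_tM_t=U$. The four images $\sD_0,\tri,\sD_1,B_{c(\ed)}(\tri)$ tile a
neighborhood of $\infty$, so we have a chart at the midpoint too. These charts
define an invariant projective structure, which is a packing with parameter
$c$. Any packing with parameter $c$ is isomorphic to this one, by means of the
coordinates $z_\ed=F_\ed^{-1}\circ\dev$.
\end{proof}

From now on we identify $\sP_\sT$ with $\sC$. Normalize $\dev$ so that
$F_{\ed_0}=1$ for one fixed edge $\ed_0$. By \eqref{eq:frames}, each $F_\ed$ is
then a fixed word in $U$ and the maps $B_{c(\cdot)}$. Hence the maps $F_\ed$,
the disks $\Delta_\alpha$ and the holonomy $\rho(\gamma)=F_{\gamma\ed_0}$ all
depend analytically on $c$.

\section{A vanishing theorem}\label{sec:vanishing}

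\subsection{Statement of the vanishing theorem}
Fix a packing. Let $\fh_\alpha$ be the space of projective vector fields
tangent to $\partial\Delta_\alpha$. For an oriented edge $\ed$, let
$p_\ed=F_\ed(\infty)$ be the point where $\Delta_{\ed_-}$ touches
$\Delta_{\ed_+}$, and let $N_\ed=\Ad(F_\ed)N$. Transporting the facts of
Section~\ref{sec:prelim} by $F_\ed$, we find
\begin{equation}\label{eq:N}
N_{\ed^*}=-N_\ed,\qquad \fh_{\ed_-}\cap\fh_{\ed_+}=\R N_\ed,\qquad
\kappa(A,N_\ed)=0\iff A(p_\ed)=0 .
\end{equation}
A family $(A_\alpha)$ indexed by the vertices of $\tT$ is \emph{equivariant} if
$A_{\gamma\alpha}=\Ad(\rho(\gamma))A_\alpha$ for all $\gamma\in\pi_1(\Sigma)$.

\begin{thm}\label{thm:vanishing}
Let $A_\alpha\in\fh_\alpha$ be an equivariant family such that
\[
\kappa(A_{\ed_-},N_\ed)=\kappa(A_{\ed_+},N_\ed)\qquad\text{for every edge }\ed.
\]
Then $A_\alpha=0$ for all $\alpha$.
\end{thm}

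By \eqref{eq:N}, the hypothesis is the no-slip condition
$A_{\ed_-}(p_\ed)=A_{\ed_+}(p_\ed)$.

\subsection{A combinatorial lemma}

\begin{lemma}\label{lm:count}
If $W$ is a nonempty set of vertices of $\sT$, then more than $2|W|$ faces of
$\sT$ have a vertex in $W$.
\end{lemma}

\begin{proof}
Take disjoint copies of these faces, and glue two sides whenever they come from
the same edge of $\sT$. This gives a compact oriented surface in which every
element of $W$ is an interior vertex. Consider a component $S$, with $f$ faces,
$m$ interior vertices and $k$ boundary edges. It has $k$ boundary vertices and
$(3f-k)/2$ interior edges, so
\[
f-2m=k-2\chi(S).
\]
It suffices to show that this is positive. If $k=0$, then $S=\Sigma$ and
$\chi(S)<0$. If $k>0$, then $\chi(S)\leq0$ unless $S$ is a disk. If $S$ is a
disk, the map $S\to\Sigma$ lifts to $\tS$, and $\partial S$ becomes a closed
path of $k$ edges of $\tT$, which are distinct by the gluing rule. As $\tT$ has
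no loops or multiple edges, $k\geq3>2\chi(S)$.
\end{proof}

\subsection{Proof of the vanishing theorem}
Call a vertex $\alpha$, and its circle, \emph{moving} if $A_\alpha\neq0$. A
\emph{stall} is a pair $(\alpha,x)$ where $\alpha$ is moving and
$x\in\partial\Delta_\alpha$ is a zero of $A_\alpha$. Each moving vertex has at
most two stalls.

Orient every circle as the boundary of its disk. The three sides of an
interstice then follow each other head to tail. Regard each side as a half-open
arc, containing its initial point but not its terminal point. The sides on a
given circle partition it, so each stall belongs to the interstice of exactly
one face.

We claim that every face with a moving vertex receives a stall. Suppose that
such a face receives none. If one of its sides lies on a moving circle, the
field of that circle is nonzero at the initial point of the side. By the
no-slip condition, the field on the preceding side is nonzero at its terminal
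point, and so the preceding circle is moving too. Going around the interstice,
we see that all three circles are moving and that the three fields have no
zeros on the closed sides. Each field therefore points forward along the whole
of its side, or backward along the whole of it. At a point of tangency the two
fields agree, while the two circles have opposite directions. So forward and
backward alternate around a triangle, which is impossible. This proves the
claim.

The assignment of faces to stalls commutes with $\pi_1(\Sigma)$. Let $W$ be the
set of vertices of $\sT$ whose lifts are moving. There are at most $2|W|$
orbits of stalls, so at most $2|W|$ faces of $\sT$ have a vertex in $W$. By
Lemma~\ref{lm:count}, $W$ is empty. \qed

\section{The space of circle packings is a manifold}\label{sec:manifold}

The space $\sC$ is nonempty by the theorem of Koebe, Andreev and Thurston. The
next statement therefore gives Theorem~\ref{thm:main}(i).

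\begin{thm}\label{thm:manifold}
The map $\Phi$ is a submersion at every point of $\sC$. Hence $\sC$ is a real
analytic submanifold of $\R^e$ of dimension $e-3v=6g-6$.
\end{thm}

\begin{proof}
Fix $c\in\sC$ and its packing. By \eqref{eq:derivative} and the product rule,
the derivative of $\Phi_\alpha$ in a direction $\dot c\in\R^e$ satisfies
\[
\dot\Phi_\alpha\Phi_\alpha^{-1}
=\sum_{j=1}^n\dot c(\ed_j)\,\Ad\big(M_{c(\ed_1)}\cdots M_{c(\ed_{j-1})}\big)N .
\]
Apply the isomorphism $\Ad(F_{\ed_1}):\fsl(2,\R)\to\fh_\alpha$ and use
\eqref{eq:turn}. The differential of $\Phi$ becomes
\[
L:\R^e\to\bigoplus_\alpha\fh_\alpha,\qquad
L(\dot c)_\alpha=\sum_{\ed_-=\alpha}\dot c(\ed)N_\ed ,
\]
where $\alpha$ runs over the chosen lifts of the vertices.

The form $\kappa$ is real and nondegenerate on each $\fh_\alpha$, so it is
enough to show that a vector $(A_\alpha)$ orthogonal to the image of $L$ is
zero. Extend such a vector to an equivariant family. Each edge of $\sT$, loop
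or not, contributes to $L$ once from each end. Since $\kappa$ is
$\Ad$-invariant and $N_{\ed^*}=-N_\ed$, we get
\[
0=\sum_\alpha\kappa\big(A_\alpha,L(\dot c)_\alpha\big)
=\sum_{\ed}\dot c(\ed)\,\kappa(A_{\ed_-}-A_{\ed_+},N_\ed),
\]
where the last sum contains one oriented lift of each edge of $\sT$. As
$\dot c$ is arbitrary, every coefficient vanishes. By equivariance the
hypothesis of Theorem~\ref{thm:vanishing} holds on all of $\tT$, and so $A=0$.
\end{proof}

\section{Projective local rigidity}\label{sec:rigidity}

We recall the standard facts that give a meaning to
Theorem~\ref{thm:main}(ii); see \cite{Goldman} and \cite[Section 5]{Dumas}. The
holonomy of a projective structure on $\Sigma$ is non-elementary. The
non-elementary representations form a manifold on which $\PSL(2,\CC)$ acts
freely and properly by conjugation, and $\mathcal X$ is the quotient manifold.
The map $\Hol:\sC\to\mathcal X$, $c\mapsto[\rho]$, is smooth by the last
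paragraph of Section~\ref{sec:nerve}.

\begin{thm}
The differential of $\Hol$ is injective at every point of $\sC$.
\end{thm}

\begin{proof}
Let $c_t$ be a smooth path in $\sC$, write a dot for the derivative at $t=0$,
and suppose that $d\Hol(\dot c)=0$. Then $\dot\rho$ is the velocity of
$\exp(tX)\rho\exp(-tX)$ for some $X\in\fsl(2,\CC)$. Composing the developing
maps with $\exp(-tX)$ leaves $c_t$ unchanged and makes $\dot\rho=0$. Put
$R_\ed=\dot F_\ed F_\ed^{-1}\in\fsl(2,\CC)$. Differentiating \eqref{eq:frames}
gives
\begin{equation}\label{eq:R}
R_{\ed^*}=R_\ed+\dot c(\ed)N_\ed,\qquad R_{\ed'}=R_\ed,\qquad
R_{\gamma\ed}=\Ad(\rho(\gamma))R_\ed .
\end{equation}

Around a vertex $\alpha$ we have
$R_{\ed_{j+1}}-R_{\ed_j}=\dot c(\ed_j)N_{\ed_j}\in\fh_\alpha$. Since
$\fsl(2,\CC)=\fh_\alpha\oplus i\fh_\alpha$, there is a unique
$A_\alpha\in\fh_\alpha$ such that
\[
R_\ed\in\fh_\alpha+iA_\alpha\qquad\text{for every $\ed$ leaving $\alpha$.}
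\]
This family is equivariant by \eqref{eq:R}. The edge $\ed'$ leaves $\ed_+$, and
$N_\ed$ lies in both $\fh_{\ed_-}$ and $\fh_{\ed_+}$, on which $\kappa$ is real.
Therefore
\[
\kappa(A_{\ed_-},N_\ed)=\Ima\kappa(R_\ed,N_\ed)
=\Ima\kappa(R_{\ed'},N_\ed)=\kappa(A_{\ed_+},N_\ed),
\]
and Theorem~\ref{thm:vanishing} gives $A=0$.

The field $R_\ed=R_{\ed'}=R_{\ed''}$ is thus tangent to all three circles of
the face $\tau(\ed)$. By \eqref{eq:N} it is a multiple of both $N_\ed$ and
$N_{\ed'}$. These two fields have different zeros, so $R_\ed=0$. This holds for
every $\ed$, and the first equation of \eqref{eq:R} now yields $\dot c=0$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}\label{rk:natural}
In \cite{BW} the topology of $\sP_\sT$ is that of convergence of the holonomy
and of the disks $\Delta_\alpha$, modulo $\PSL(2,\CC)$. These data depend
continuously on $c$. Conversely $c$ depends continuously on them, since each
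$F_\ed$ is determined by three points of tangency. So the two topologies agree.
A topological space has at most one smooth structure for which a given map to a
manifold is an immersion, so the smooth structures agree as well.

The gluing in Proposition~\ref{pr:coordinates} varies continuously with $c$,
and the holonomy map from the space of marked projective structures to
$\mathcal X$ is a local diffeomorphism, by the theorem of Hejhal, Earle and
Hubbard \cite[Theorem 5.1]{Dumas}. Hence forgetting the packing also immerses
$\sP_\sT$ in the space of marked projective structures.
\end{remark}

\end{document}
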